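\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gp}{\varphi}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}

\title[Rate in the LLT for walks conditioned to stay positive]{The rate of convergence in the local limit theorem for random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna proved that a random walk attracted to the normal law and conditioned to stay positive obeys a local limit theorem, with the Rayleigh density as its limit. We give a quantitative version which needs no further assumption, has absolute constants, and is uniform in the starting point and the end point. The error is controlled by the error in the unconditioned theorem plus a truncated Lyapunov ratio $\gl_n$.

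We then show that, up to taking monotone envelopes, $\gl_n$ is the exact rate of convergence to the Rayleigh law for every such walk. In particular the rate is $O(n^{-1/2})$ if and only if the third absolute moment is finite. We also obtain Berry--Esseen inequalities for conditioned walks which are linear in the Lyapunov ratio, answering two questions of Denisov, Tarasov and Wachtel.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The nonlattice case}
Let $S_n=X_1+\dots+X_n$ be a real random walk with IID steps such that $\bE X_1=0$ and $\bP(X_1=0)<1$, and put $\cC_n:=(S_1>0,\dots,S_n>0)$. We write $\gp_t$ for the centered normal density of variance $t$, $\Phi$ for the standard normal distribution function, and $\gp^+(y):=ye^{-y^2/2}\ind_{(y\ge0)}$. Caravenna \cite{Car} proved that if $X_1$ is nonlattice and $S_n/a_n$ converges to the standard normal law, then for every $h>0$
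\begin{equation}\label{eq:car}
\frac{a_n}{h}\,\bP\big(S_n\in[y,y+h)\,\big|\,\cC_n\big)=\gp^+(y/a_n)+o(1)\qquad(n\to\infty),
\end{equation}
uniformly in $y$. This was extended to stable limits by Vatutin and Wachtel \cite{VW} and to other starting points by Doney \cite{Don}. Our aim is to find the size of the remainder.

Set $\nu(z):=\min(z^2,|z|)$ and $\kappa(z):=\min(|z|^3,|z|)$, and define $a_n>0$ and $\gl_n$ by
\begin{equation}\label{eq:def}
n\,\bE\,\nu(X_1/a_n)=1,\qquad \gl_n:=n\,\bE\,\kappa(X_1/a_n).
\end{equation}
One has $\gl_n\to0$ exactly when the walk is attracted to the normal law, and then $a_n$ is a norming sequence. One implication is Karamata's theorem for the truncated variance, and the other follows from Lemma~\ref{lem:free} below. For $x\ge0$ let
\begin{gather*}
\tau_x:=\inf\{k\ge1:x+S_k\le0\},\qquad V_n(x):=\bE(x+S_n;\,\tau_x>n),\\
w_n(x):=\min\big(V_n(x)/a_n,1\big).
\end{gather*}
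A hat denotes the same objects for the walk $-S$. Our approximation to the killed transition kernel is
\[
p_n(x,y):=\gp_{a_n^2}(y-x)\,\Big(1-e^{-2V_n(x)\hat V_n(y)/a_n^2}\Big).
\]
The error in Stone's theorem for the unconditioned walk is measured by
\begin{equation}\label{eq:eps}
\gep_k(h):=\frac{a_k}{h}\sup_{|I|\le h}\Big|\bP(S_k\in I)-\int_I\gp_{a_k^2}(z)\,\dd z\Big|,
\qquad
\bar\gep_n(h):=\max_{\sqrt n\le k\le n}\frac kn\,\gep_k(h),
\end{equation}
where $I$ ranges over intervals. Our main result holds for every centered walk.

\begin{theorem}\label{th:main}
There are absolute constants $C,\gl_*>0$ such that the following holds whenever $\gl_n\le\gl_*$. Let $x\ge0$ and $h>0$, and let $J\subset(0,\infty)$ be an interval of length at most $h$ with right endpoint $y_+$. Then
\begin{multline}\label{eq:main}
\Big|\bP(x+S_n\in J,\ \tau_x>n)-\int_Jp_n(x,y)\,\dd y\Big|\\
\le C\Big(\gl_n+\bar\gep_n(h)+\frac h{a_n}\Big)\frac h{a_n}\,w_n(x)\,\hat w_n(y_+).
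\end{multline}
Moreover, for every $y\in\R$,
\begin{equation}\label{eq:main0}
\Big|\frac{a_n}{h}\,\bP\big(S_n\in[y,y+h)\,\big|\,\cC_n\big)-\gp^+(y/a_n)\Big|\le C\Big(\gl_n+\bar\gep_n(h)+\frac h{a_n}\Big).
\end{equation}
\end{theorem}

For a nonlattice walk attracted to the normal law $\bar\gep_n(h)\to0$, so \eqref{eq:main0} contains \eqref{eq:car}. For a fixed law and fixed $h$, the term $h/a_n$ is $O(\gl_n)$. Some term like $\bar\gep_n$ is unavoidable, since letting $x\to\infty$ in \eqref{eq:main} gives back the unconditioned theorem. For $|y-x|\le a_n$ the kernel $p_n(x,y)$ is of order $w_n(x)\hat w_n(y)/a_n$, so the remainder in \eqref{eq:main} vanishes at the boundary as fast as the main term.

The closest earlier result is due to Grama and Xiao \cite{GX}, who introduced a heat kernel approximation that is uniform in both endpoints. They assume $\bE|X_1|^{2+\delta}<\infty$, and in the lattice case their relative error is $n^{-\delta/(8(3+\delta))}\log n$. Under that assumption, with $\delta\le1$, one has $\gl_n=O(n^{-\delta/2})$. The factor $1-e^{-2xy/\sigma^2n}$ appears in Ford \cite{Ford}, and the correction of a Brownian formula by the mean overshoot in Siegmund and Yuh \cite{SY}.

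\subsection{The lattice and density cases}
Under each of the usual regularity conditions, $\gl_n$ is the only error term left.

\begin{theorem}\label{th:cases}
Let the walk be attracted to the normal law. The following hold for large $n$, uniformly in $x\ge0$ and $y>0$, with constants depending on the law.
\begin{enumerate}
\item If $X_1\in b+\hbar\Z$, with $\hbar$ maximal, then for $y-x\in nb+\hbar\Z$
\[
\bP(x+S_n=y,\ \tau_x>n)=\hbar\,p_n(x,y)+O\big(\gl_nw_n(x)\hat w_n(y)/a_n\big),
\]
and the left side of \eqref{eq:main0} with $h=\hbar$ is $O(\gl_n)$.
\item If some $S_k$ has a bounded density, then the density of $x+S_n$ on $(\tau_x>n)$ equals $p_n(x,y)+O\big(\gl_nw_n(x)\hat w_n(y)/a_n\big)$ for almost every $y$.
\item If Cram\'er's condition $\limsup_{|t|\to\infty}|\bE e^{itX_1}|<1$ holds, then $\bar\gep_n(h)=O(\gl_n)$ for every fixed $h$.
\end{enumerate}
\end{theorem}

For integer valued walks, asymptotic expansions were obtained by Denisov, Tarasov and Wachtel \cite{DTW3} for $x=0$, and by Tarasov \cite{Tar} for general $x$. They need at least three moments and treat different regimes of $(x,y)$ separately. When higher moments exist they give further terms, which we do not.

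\subsection{The exact rate}
Let $H(u,z):=\frac{\Phi(z+u)-\Phi(z-u)}{2\Phi(u)-1}$, with $H(0,z):=e^{-z^2/2}$. This is the tail of Brownian motion at time one, started at $u$ and conditioned to stay positive. To make the lower bound as strong as possible, we allow any norming constant and damp large values:
\[
d_n:=\inf_{a>0}\,\sup_{y\ge0}\ \frac{\big|\bP(S_n>ay\,|\,\cC_n)-e^{-y^2/2}\big|}{1+y}.
\]

\begin{theorem}\label{th:exact}
There are absolute constants $c,C>0$ with the following properties. For every centered walk, every $n\ge1$ and all $x,y\ge0$,
\begin{equation}\label{eq:BE}
\big|\bP(x+S_n>y\,|\,\tau_x>n)-H(x/a_n,y/a_n)\big|\le C\gl_n.
\end{equation}
For every walk attracted to the normal law and all large $n$,
\begin{equation}\label{eq:exact}
c\,\sup_{k\ge n}\gl_k\ \le\ \sup_{k\ge n}d_k\ \le\ C\,\sup_{k\ge n}\gl_k.
\end{equation}
\end{theorem}

We do not claim the lower bound at each single $k$, because $\gl_k$ counts jumps much longer than $a_k$ before the walk feels them. The envelopes suffice to decide every monotone rate. For the local theorem, let
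\[
e_n(h):=\inf_{a>0}\,\sup_{y\in\R}\Big|\frac ah\,\bP\big(S_n\in[y,y+h)\,\big|\,\cC_n\big)-\gp^+(y/a)\Big|.
\]

\begin{corollary}\label{cor:iff}
Let the walk be attracted to the normal law. Assume either Cram\'er's condition, with $h>0$ fixed, or that $X_1$ is lattice, with $h=\hbar$. Then
\begin{align*}
e_n(h)=O(n^{-1/2})&\iff\bE|X_1|^3<\infty,\\
e_n(h)=O(n^{-\delta/2})&\iff\bP(|X_1|>r)=O(r^{-2-\delta})\qquad(0<\delta<1).
\end{align*}
The same equivalences hold for $d_n$, with no condition of lattice or Cram\'er type.
\end{corollary}

For unconditioned sums, results of this kind are due to Ibragimov \cite{Ibr}, Rozovskii \cite{Roz} and Hall \cite{Hall}. There the rate $n^{-1/2}$ does not require a third absolute moment, because the two tails can cancel. Corollary~\ref{cor:iff} shows that conditioning destroys this cancellation.

\subsection{Walks with finite variance}
Suppose that $\sigma^2:=\bE X_1^2<\infty$. Let $V_\infty(x):=\lim_nV_n(x)=-\bE S_{\tau_x}$ be the harmonic function of the killed walk, and put
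\[
L_n:=\sigma^{-2}\,\bE\Big[X_1^2\min\Big(1,\frac{|X_1|}{\sigma\sqrt n}\Big)\Big],\qquad\beta:=\sigma^{-3}\,\bE|X_1|^3,
\]
so that $L_n\le\beta/\sqrt n$. Let $\varrho^x$ be the three-dimensional Bessel process started at $x$.

\begin{theorem}\label{th:var}
Theorems~\ref{th:main} and~\ref{th:cases} and inequality \eqref{eq:BE} remain true with $\sigma\sqrt n$, $L_n$, $V_\infty$, $\hat V_\infty$ in place of $a_n$, $\gl_n$, $V_n$, $\hat V_n$, the definition \eqref{eq:eps} being unchanged. Furthermore, for an absolute constant $C$ and all $n\ge1$, $x,y\ge0$,
\begin{equation}\label{eq:bessel}
\bigg|\frac{\bE\big(V_\infty(x+S_n);\ x+S_n\le y,\ \tau_x>n\big)}{V_\infty(x)}-\bP\big(\varrho^x_{\sigma^2n}\le y\big)\bigg|\le\frac{C\beta}{\sqrt n}.
\end{equation}
\end{theorem}

In particular the error in \eqref{eq:BE} is at most $C\beta/\sqrt n$. Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} proved bounds of this type with $\beta^3$, and conjectured in \cite{DTW2} that $\beta$ suffices. A linear bound was known for the absolute error in $\bP(\tau_x>n)$, see for instance \cite{Arak}. The linear dependence is optimal, as a lazy simple walk shows. Inequality \eqref{eq:bessel} concerns the walk conditioned to stay positive forever. For $x=0$ it is given in \cite{DTW1} with the bound $C\beta^3\log n/\sqrt n$, together with the conjecture that the logarithm can be removed.

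\subsection{Outline of the paper}
Section~\ref{sec:pre} contains martingale estimates for the overshoot and the exit time. Theorem~\ref{th:main} is proved in two parts. Section~\ref{sec:first} treats smooth test functions and distribution functions, and yields \eqref{eq:BE}. Section~\ref{sec:second} passes to local probabilities. The lower bound in \eqref{eq:exact} and Corollary~\ref{cor:iff} are proved in Section~\ref{sec:lower}. Theorems~\ref{th:cases} and~\ref{th:var} are deduced in the appendices.

\section{The overshoot and some applications}\label{sec:pre}

\subsection{Scaling and notation}
Unless stated otherwise, $n$ is fixed, the steps are rescaled so that $a_n=1$, and $\gl:=\gl_n\le\gl_*$ with $\gl_*$ small. The constants $c$, $C$ and those in $O(\cdot)$ are absolute. We write $X$ for a generic step, $\bP_x$ for the law of the walk started at $x\ge0$, and $\tau$ for its exit time. We abbreviate $v:=V_n(x)$ and $w:=v\wedge1$. Every statement applies to $-S$ as well.

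For $0<r\le1$ we have $\nu(z)\le\kappa(z)/r$ when $|z|>r$. Also $\nu(z)^2=\kappa(z)|z|$, so Cauchy--Schwarz gives $1\le\gl\,n\bE|X|\le\gl(\sqrt n+1)$. Therefore
\begin{equation}\label{eq:basic}
n\bE(X^2;|X|\le r)\ge1-\gl/r,\qquad 1/n\le4\gl^2.
\end{equation}
The definition \eqref{eq:def} can be written as $a_k^2=k\,\bE\min(X^2,a_k|X|)$. It follows that for integers $K\ge1$, in any units,
\begin{equation}\label{eq:aK}
\sqrt K\,a_n\le a_{Kn}\le Ka_n,\qquad a_{Kn}^2\le Ka_n^2(1+K\gl_n).
\end{equation}
For a smooth function $g$ put
\[
K_zg(y):=\frac{g(y+z)-g(y)-zg'(y)-\frac12\nu(z)g''(y)}{\kappa(z)}.
\]
By Taylor's formula $|K_zg|\le C\max_{1\le j\le3}\|g^{(j)}\|_\infty$, and by \eqref{eq:def}
\begin{equation}\label{eq:gen}
n\big[\bE g(y+X)-g(y)\big]=\tfrac12g''(y)+n\,\bE\big[\kappa(X)K_Xg(y)\big].
\end{equation}
The killed heat kernel is $\psi_t(u,z):=\gp_t(z-u)-\gp_t(z+u)$. For $t\in[\frac1{25},4]$, $u\ge0$ and $j\le4$,
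\begin{equation}\label{eq:psi}
|\partial_z^j\psi_t(u,z)|\le C(u\wedge1),\qquad|\psi_t(u,z)|\le C(u\wedge1)|z|.
\end{equation}

\subsection{The free walk}

\begin{lemma}\label{lem:free}
Let $1\le k\le n$, $t:=k/n$ and $M_k:=\max_{j\le k}|S_j|$. Then
\[
\bE M_k\le C,\qquad\bE(M_k^2\wedge1)\le Ct,\qquad\sup_z\big|\bP(S_k\le z)-\Phi(z/\sqrt t)\big|\le C\gl/\sqrt t.
\]
\end{lemma}

\begin{proof}
Write $X=X'+X''$ with $X':=X\ind_{(|X|\le1)}$, and center both parts. The maximum of the first centered walk has second moment at most $4t$, by Doob's inequality. The maximum of the second has mean at most $2t\gl$. This gives the first two bounds.

Outside an event of probability at most $t\gl$, $S_k$ is a sum of $k$ copies of $X'$. That sum has mean $O(t\gl)$ and variance $t(1+O(\gl))$, and its third absolute central moments add up to at most $8t\gl$. The classical Berry--Esseen inequality gives the last bound.
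\end{proof}

\subsection{The overshoot}
By optional stopping,
\[
R_k(x):=\bE_x(|S_\tau|;\tau\le k)=V_k(x)-x.
\]
Thus $V_k(x)$ is nondecreasing in $k$, and by definition it is nondecreasing in $x$. The first bound below is a truncated form of an inequality of Mogulskii \cite{Mog}.

\begin{lemma}\label{lem:over}
For $x\ge0$ and $1\le k\le n$,
\[
R_k(x)\le72\gl,\qquad\bE_x(\tau\wedge k)\le13\,n\,(V_k(x)\wedge1).
\]
Consequently, for $n/100\le k\le n$,
\begin{equation}\label{eq:tail}
\bP_x(\tau>k)\le Cw,\qquad0\le v-V_k(x)\le C\gl w.
\end{equation}
\end{lemma}

\begin{proof}
Let $N(r):=\sum_{0\le j<k}\bP_x(S_j\le r,\tau>j)$. For $2\gl\le r\le1$, consider the concave function $g$ with $g(0)=0$ and $g'(z)=\min(3,(2-z/r)^+)$. We have $\bE g(z+X)\le g(z)$ for all $z$. Since $g''=-1/r$ on $(-r,2r)$, \eqref{eq:basic} gives for $z\in[0,r]$
\[
\bE g(z+X)-g(z)\le-\frac1{2r}\bE(X^2;|X|\le r)\le-\frac1{4rn}.
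\]
Moreover $0\le g(z)\le2(z\wedge r)$ for $z\ge0$, and $g(z)\ge3z$ for $z\le0$. Stopping at $\tau\wedge k$ yields
\begin{equation}\label{eq:occ}
N(r)\le12\,nr\big(x\wedge r+R_k(x)\big).
\end{equation}
On $(\tau=j+1)$ both $S_j$ and $|S_\tau|$ are at most $|X_{j+1}|$. Take $\rho:=24\gl$, and use \eqref{eq:occ} for $r\le1$ and $N(r)\le n$ for $r>1$. We get
\[
R_k(x)\le\rho+\bE\big(|X|\,N(|X|);|X|>\rho\big)\le\rho+12\gl+12R_k(x)\gl/\rho,
\]
that is, $R_k(x)\le72\gl$.

Next, $\bP_x(S_j>1,\tau>j)\le V_j(x)\le V_k(x)$, so $\bE_x(\tau\wedge k)\le N(1)+nV_k(x)\le13nV_k(x)$. It is also at most $n$. Finally \eqref{eq:tail} follows from Markov's inequality and from $v-V_k(x)=\bE_x(R_{n-k}(S_k);\tau>k)$.
\end{proof}

\subsection{Late exits}
The splitting into three blocks in the next proof is a standard device, see \cite{DW,DTW2}.

\begin{lemma}\label{lem:late}
For $n/20\le l<k\le n$,
\begin{gather}
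\bE_x\big(\gl+|S_\tau|;\ l<\tau\le k\big)\le C\gl w\Big(\frac{k-l}n+\gl^2\Big),\label{eq:late1}\\
\bE_x\bigg(\frac{\gl+|S_\tau|}{\sqrt{(k-\tau)/n+\gl^2}}\,;\ l<\tau\le k\bigg)\le C\gl w.\label{eq:late2}
\end{gather}
\end{lemma}

\begin{proof}
We first show that for $n/20\le j\le n$ and $r\ge0$
\begin{equation}\label{eq:near}
\bP_x(S_j\le r,\ \tau>j)\le Cw\min(r+\gl,1)^2.
\end{equation}
Split the $j$ steps into three nearly equal blocks. On this event the walk survives the first block, which has probability at most $Cw$. The reversed walk started at $r$ survives the last block, which by Lemma~\ref{lem:over} has probability at most $C(r+\gl)$. Given these two blocks, the sum over the middle one falls in a fixed interval of length $r$. By Lemma~\ref{lem:free} this has probability at most $C(r+\gl)$. The last two probabilities are also at most one, and \eqref{eq:near} follows.

An exit during $(l,k]$ requires $S_l$ to be at most an independent copy of $M_{k-l}$. By \eqref{eq:near} and Lemma~\ref{lem:free},
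\[
\bP_x(l<\tau\le k)\le Cw\big((k-l)/n+\gl^2\big).
\]
This handles the term $\gl$ in \eqref{eq:late1}, and also the exits with $|X_\tau|\le\gl$. The other exits contribute at most
\[
(k-l)\,Cw\,\bE\big(|X|\min(2|X|,1)^2\big)\le C\gl w\,(k-l)/n.
\]

For \eqref{eq:late2}, note that by \eqref{eq:late1} and \eqref{eq:basic} the exits with $(k-\tau)/n+\gl^2\le r$ contribute at most $C\gl wr$ to the expectation of $\gl+|S_\tau|$. Now sum over dyadic $r\le2$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: first part}\label{sec:first}

\subsection{Smooth test functions}
We apply Lindeberg's method to an odd solution of the heat equation. Put $\|g\|:=\max_{1\le j\le4}\|g^{(j)}\|_\infty$.

\begin{lemma}\label{lem:smooth}
Let $g\in C^4(\R)$ be odd. For $x\ge0$ and $1\le k\le n$,
\[
\big|\bE_x(g(S_k);\tau>k)-(g*\gp_{k/n})(V_k(x))\big|\le C\gl\,\|g\|\,(V_k(x)\wedge1).
\]
\end{lemma}

\begin{proof}
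Assume $\|g\|=1$. Put $t:=k/n$, $u_s:=g*\gp_s$ and $w':=V_k(x)\wedge1$. By \eqref{eq:gen}, \eqref{eq:basic} and the heat equation,
\[
|\bE u_{s-1/n}(z+X)-u_s(z)|\le C\gl/n.
\]
Summing up to time $\tau\wedge k$ and using Lemma~\ref{lem:over},
\[
\bE_x(g(S_k);\tau>k)=u_t(x)-\bE_x\big(u_{t-\tau/n}(S_\tau);\tau\le k\big)+O(\gl w').
\]
Since $u_s$ is odd, $u_s(0)=u_s''(0)=0$. Hence
\[
u_{t-\tau/n}(S_\tau)=S_\tau\,u_t'(0)+O\big(\kappa(S_\tau)+|S_\tau|\,\tau/n\big).
\]
Both errors are controlled by Lemma~\ref{lem:over}:
\begin{gather*}
\bE_x(\kappa(S_\tau);\tau\le k)\le\bE_x\sum_{j\le\tau\wedge k}\kappa(X_j)=\frac\gl n\,\bE_x(\tau\wedge k)\le C\gl w',\\
\bE_x(|S_\tau|\,\tau;\tau\le k)=\sum_{0\le j<k}\bE_x\big(R_{k-j}(S_j);\tau>j\big)\le C\gl\,n\,w'.
\end{gather*}
So the expectation in the statement is $u_t(x)+R_k(x)u_t'(0)+O(\gl w')$. Because $|u_t'(z)-u_t'(0)|\le C(|z|\wedge1)$ and $R_k(x)\le72\gl$, this equals $u_t(x+R_k(x))+O(\gl w')$.
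\end{proof}

\subsection{Distribution functions}
The use of an odd step function in the next proof is the reflection argument of \cite{DTW1}.

\begin{proposition}\label{prop:K}
For $n/10\le k\le n$ and $x,y\ge0$,
\[
\Big|\bP_x(S_k>y,\ \tau>k)-\int_y^\infty\psi_{k/n}(v,z)\,\dd z\Big|\le C\gl w.
\]
\end{proposition}

\begin{proof}
Let $g:=\ind_{(y,\infty)}-\ind_{(-\infty,-y)}$, $G_s:=g*\gp_s$ and $l:=\lceil k/2\rceil$. Then $G_s(u)=\int_y^\infty\psi_s(u,z)\,\dd z$, and the probability to be estimated equals
\begin{equation}\label{eq:refl}
\bE_x(g(S_k);\tau>l)-\bE_x(g(S_k);\ l<\tau\le k).
\end{equation}
With $s=j/n$, Lemma~\ref{lem:free} gives $|\bE g(z+S_j)-G_s(z)|\le C\gl/\sqrt s$. Also $|G_s(z)|\le C|z|/\sqrt s$ and $|g|\le1$. Thus for all $0\le j\le n$
\[
|\bE g(z+S_j)|\le C(\gl+|z|)/\sqrt{j/n+\gl^2}.
\]
By the strong Markov property and \eqref{eq:late2}, the second term in \eqref{eq:refl} is $O(\gl w)$. The first term is $\bE_x(G_{(k-l)/n}(S_l);\tau>l)+O(\gl w)$, and $\|G_{(k-l)/n}\|\le C$. By Lemma~\ref{lem:smooth} and \eqref{eq:tail} it equals $G_{k/n}(v)+O(\gl w)$.
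\end{proof}

\subsection{Proof of \eqref{eq:BE}}
The inequality is trivial if $\gl>\gl_*$. Otherwise Proposition~\ref{prop:K} with $y=0$ gives
\begin{equation}\label{eq:surv}
\bP_x(\tau>n)=(2\Phi(v)-1)(1+O(\gl)),
\end{equation}
because $2\Phi(v)-1\ge cw$. Hence the conditional probability is $H(v,y)+O(\gl)$.

Now $|v-x|\le72\gl$, and $H(u,y)$ is Lipschitz in $u$, uniformly in $y$. This is clear for $u\ge1$. For $u\le1$, divide the numerator and the denominator by $u$: both vanish at zero and have bounded derivatives. This proves \eqref{eq:BE}, and with it the upper bound in \eqref{eq:exact}.\qed

\section{Proof of Theorem~\ref{th:main}: second part}\label{sec:second}

\subsection{General strategy}
We treat the lattice case at the same time. Let $\fm_k$ be either Lebesgue measure or, if $X\in b+\hbar\Z$, $\hbar$ times the counting measure on $kb+\hbar\Z$. In the second case we require $h\ge\hbar$, and we use $\fm_k$ in place of $\dd z$ in \eqref{eq:eps}. In both cases $\fm_k(I)\le2h$ when $|I|\le h$, and $\fm_{k+l}(I)=\fm_k(I-S_l)$ a.s. Put
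\[
\fm_k^x:=\fm_k(\cdot-x),\qquad\eta:=\gl+\bar\gep_n(h)+h.
\]
We prove \eqref{eq:main} with $\fm_n^x(\dd y)$ in place of $\dd y$.

\begin{lemma}\label{lem:llt}
Let $2\gl n\le m\le n$ and $s:=m/n$. If $|I|\le h$ and $z$ lies in the closure of $I$, then
\[
|\bP(S_m\in I)-\fm_m(I)\gp_s(z)|\le Ch\eta\,s^{-3/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $m\ge\sqrt n$, so $\gep_m(h)\le\bar\gep_n(h)/s$. Again by \eqref{eq:basic}, $m\bE\nu(X/r)\ge sr^{-2}(1-\gl/r)\ge1$ for $r=\sqrt s/2$. Thus $\sqrt s/2\le a_m\le1$, and then $1-2\gl/\sqrt s\le a_m^2/s\le1$. It follows that $|\gp_{a_m^2}-\gp_s|\le C\gl/s$. Together with $|\gp_s'|\le C/s$, this gives the claim.
\end{proof}

A decomposition at the first exit leaves a free piece of walk of relative length $s$. The error in Lemma~\ref{lem:llt} is not integrable against the law of $s$. We therefore decompose the path from both ends, which makes $s\le r$ an event of probability $O(r^2)$. In the first three steps we prove that, with $N:=\lceil n/2\rceil$ and for every interval $J\subset(0,\infty)$ of length at most $h$,
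\begin{equation}\label{eq:one}
\bP_x(S_N\in J,\ \tau>N)=\int_J\psi_{N/n}(v,y)\,\fm_N^x(\dd y)+O(h\eta w).
\end{equation}
The fourth step adds the weight at the end point.

\subsection{First step}
We remove the constraint on a short central gap. Let
\[
m_0:=\lceil2\gl n\rceil,\qquad\gamma:=m_0/n,\qquad\ell:=\lceil n/10\rceil,
\]
and write $N=k_1+m_0+k_2$ with $|k_1-k_2|\le1$. Then $k_i-\ell\ge n/10$. Let $\hat\tau_y$ be the first $j\ge1$ with $y+S_{N-j}-S_N\le0$, and define
\[
F(y):=\bP_x(S_N\in J,\ \tau>k_1,\ \hat\tau_y>k_2).
\]
Let $y_-\le y_+$ be the endpoints of $J$. The probability in \eqref{eq:one} is at most $F(y_+)$, and at least
\[
F(y_-)-\bP_x\big(S_N\in J,\ \tau>k_1,\ k_2<\hat\tau_{y_-}\le k_2+m_0\big).
\]
The condition on $\hat\tau_{y_-}$ depends only on the last $N-k_1$ steps, and by \eqref{eq:late1} it has probability $O(\gl)$. Given those steps, the other two conditions have probability at most
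\[
\bP_x(\tau>\ell)\sup_{|I|\le h}\bP(S_{k_1-\ell}\in I)\le Cwh(1+\eta).
\]
So the subtracted term is $O(h\eta w)$. It remains to estimate $F(y)$ for $y=y_\pm$.

\subsection{Second step}
Define a signed measure $\Pi$ on pairs $(s,z)$ by
\begin{equation}\label{eq:Pi}
\int U\,\dd\Pi:=\bE_x\Big(U\big(\tfrac{k_1-\ell}n,S_\ell\big);\tau>\ell\Big)-\bE_x\Big(U\big(\tfrac{k_1-\tau}n,S_\tau\big);\ell<\tau\le k_1\Big).
\end{equation}
By the strong Markov property, the law of $S_{k_1}$ on $(\tau>k_1)$ is the mixture under $\Pi$ of the laws of $z+X_1+\dots+X_{ns}$. Define $\hat\Pi$ in the same way for the reversed walk started at $y$, with $k_2$ in place of $k_1$. The three blocks are independent, so
\[
F(y)=\iint\bP\big(S_{n(s+s'+\gamma)}\in J-y+z'-z\big)\,\Pi(\dd s,\dd z)\,\hat\Pi(\dd s',\dd z').
\]
By \eqref{eq:tail}, \eqref{eq:late1} and $\gamma\ge\gl^2$, for all $r>0$
\begin{equation}\label{eq:mass}
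|\Pi|(s+\gamma\le r)\le Cwr,\qquad|\hat\Pi|(s'+\gamma\le r)\le Cr.
\end{equation}
Thus $|\Pi|\otimes|\hat\Pi|$ gives mass at most $Cwr^2$ to $(s+s'+\gamma\le r)$, and the integral of $(s+s'+\gamma)^{-3/2}$ against it is at most $Cw$. Lemma~\ref{lem:llt} now gives
\begin{equation}\label{eq:FB}
F(y)=\fm_N^x(J)\,B(\Pi,\hat\Pi)+O(h\eta w),
\end{equation}
where $B(\Pi,\Pi'):=\iint\gp_{s+s'+\gamma}(z-z')\,\Pi(\dd s,\dd z)\,\Pi'(\dd s',\dd z')$.

\subsection{Third step}
Let $\Pi^\circ$ be defined by \eqref{eq:Pi} with the walk replaced by a Brownian motion started at $v$, and the times $\ell,k_1,\tau$ replaced by $\ell/n$, $k_1/n$ and the hitting time $\theta$ of zero. Define $\hat\Pi^\circ$ likewise, with starting point $\hat v:=\hat V_n(y)$. The density of $\theta$ on $[\frac1{10},1]$ is at most $Cw$, so these measures also satisfy \eqref{eq:mass}.

Let $\Pi'$ be $\hat\Pi$ or $\hat\Pi^\circ$, and put $U(s,z):=\int\gp_{s+s'+\gamma}(z-z')\,\Pi'(\dd s',\dd z')$. From \eqref{eq:mass} and $s+s'+\gamma\le1$ we obtain
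\begin{gather*}
|U(s,z)|+\int_\R|\partial_zU(s,z)|\,\dd z\le C\int(s'+\gamma)^{-1/2}\,\dd|\Pi'|\le C,\\
|\partial_zU|+|\partial_sU|\le C\int(s+s'+\gamma)^{-3/2}\,\dd|\Pi'|\le C(s+\gamma)^{-1/2}.
\end{gather*}
We compare $\int U\,\dd\Pi$ with $\int U\,\dd\Pi^\circ$ in three stages.
\begin{itemize}
\item The first terms in \eqref{eq:Pi} differ by $O(\gl w)$, by Proposition~\ref{prop:K} at time $\ell$ and integration by parts in $z$.
\item In the second term, replacing $S_\tau$ by $0$ costs $O(\gl w)$, by \eqref{eq:late2}.
\item By Proposition~\ref{prop:K} and the bound on the density of $\theta$, the tails of $\tau/n$ and $\theta$ differ by $O(\gl w)$ on $[\ell/n,1]$. The function $U(\cdot,0)$ is bounded and has variation $O(1)$, so replacing $\tau/n$ by $\theta$ costs $O(\gl w)$.
\end{itemize}
Hence $B(\Pi-\Pi^\circ,\hat\Pi)=O(\gl w)$. The same argument with the two ends exchanged gives $B(\Pi^\circ,\hat\Pi-\hat\Pi^\circ)=O(\gl w)$; here the factor $w$ comes from \eqref{eq:mass} for $\Pi^\circ$.

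By the strong Markov property of Brownian motion,
\[
B(\Pi^\circ,\hat\Pi^\circ)=\int_0^\infty\!\!\int_0^\infty\psi_{k_1/n}(v,z)\,\gp_\gamma(z-z')\,\psi_{k_2/n}(\hat v,z')\,\dd z\,\dd z'.
\]
With $\psi_\gamma(z,z')$ in place of $\gp_\gamma(z-z')$, this integral would equal $\psi_{N/n}(v,\hat v)$. By \eqref{eq:psi} the difference is at most
\[
Cw\int_0^\infty\!\!\int_0^\infty zz'\gp_\gamma(z+z')\,\dd z\,\dd z'\le Cw\gamma^{3/2}\le C\gl w.
\]
Every point $y'\in J$ is within $72\gl+h$ of $\hat v$. So $B(\Pi,\hat\Pi)=\psi_{N/n}(v,y')+O((\gl+h)w)$ for all $y'\in J$. With \eqref{eq:FB} and the first step, this proves \eqref{eq:one}.

\subsection{Fourth step}
Let $k_3:=n-N$, and condition on the last $k_3$ of the $n$ steps. Put $\hat S_j:=S_{n-j}-S_n$ and
\[
J^*:=\{y\in J:\ y+\hat S_j>0\text{ for }1\le j\le k_3\}.
\]
The event $(S_n\in J,\tau>n)$ coincides with $(S_N\in J^*+\hat S_{k_3},\tau>N)$. The set $J^*+\hat S_{k_3}$ is an interval in $(0,\infty)$ of length at most $h$. It is empty unless the reversed walk started at $y_+$ survives $k_3$ steps, which has probability at most $C\hat w_n(y_+)$. By \eqref{eq:one} and Fubini's theorem,
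\[
\bP_x(S_n\in J,\tau>n)=\int_J\hat\bE_y\big(\psi_{N/n}(v,S_{k_3});\tau>k_3\big)\,\fm_n^x(\dd y)+O\big(h\eta\,w\,\hat w_n(y_+)\big).
\]
The function $g:=\psi_{N/n}(v,\cdot)$ is odd, and $\|g\|\le Cw$ by \eqref{eq:psi}. By Lemma~\ref{lem:smooth} and \eqref{eq:tail}, the integrand is $\psi_1(v,\hat v)+O(\gl w\hat w_n(y))$, where again $\hat v=\hat V_n(y)$.

Now $\psi_1(v,\hat v)=\gp_1(v-\hat v)(1-e^{-2v\hat v})$. We have $|(v-\hat v)-(x-y)|\le72\gl$ and
\begin{equation}\label{eq:bridge}
1-e^{-2v\hat v}\le2(v\hat v\wedge1)\le Cw\,\hat w_n(y)\,(1+|x-y|).
\end{equation}
Therefore $\psi_1(v,\hat v)=p_n(x,y)+O(\gl w\hat w_n(y))$, and \eqref{eq:main} is proved.

For $x=0$ we have $w=v\le72\gl$. Then \eqref{eq:surv} gives $\bP(\cC_n)=\sqrt{2/\pi}\,v\,(1+O(\gl))$, while $p_n(0,y)=2vy\gp_1(y)+O(\gl v)$. Dividing, and using that $\gp^+$ is Lipschitz, we obtain \eqref{eq:main0}. In the lattice case the same argument applies with $h=\hbar$.\qed

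\section{The lower bound}\label{sec:lower}

\subsection{A limiting measure}
Suppose that the lower bound in \eqref{eq:exact} fails for every absolute constant. Then there is a sequence of walks attracted to the normal law, and of indices, along which $\gl^*:=\sup_k\gl_k\to0$ and $\sup_kd_k=o(\gl^*)$, both suprema being taken from that index on. All limits below are along this sequence.

Choose $m$ attaining the first supremum, put $n:=2m$, and rescale so that $a_n=1$. By \eqref{eq:aK}, $\gl=\gl_n\ge\gl_m/4$. Thus
\begin{equation}\label{eq:hyp}
\gl\to0,\qquad\max_{m\le k\le n}d_k=o(\gl),\qquad\gl_{25n}\le4\gl.
\end{equation}
Consider the probability measures $\zeta_n(\dd z):=n\gl^{-1}\kappa(z)\bP(X\in\dd z)$ on the compact space $[-\infty,0^-]\sqcup[0^+,+\infty]$. Passing to a subsequence, $\zeta_n$ converges weakly to some $\zeta$.

We shall show that $\zeta$ is carried by $\{\pm\infty\}$. This gives a contradiction: by \eqref{eq:aK} we have $a_{25n}=5+o(1)$, so
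\[
\gl_{25n}\ge25\,n\,\bE(|X|;|X|>6)/a_{25n}=(5+o(1))\gl,
\]
which is incompatible with \eqref{eq:hyp}.

Take $x=0$, and put
\[
\mu_k(\dd y):=\frac{\bP(S_k\in\dd y,\ \tau>k)}{\sqrt{2/\pi}\,v},\qquad r_t(y):=yt^{-3/2}e^{-y^2/2t}\quad(y\in\R),\qquad r:=r_1.
\]
The function $r_t$ is an odd solution of the heat equation. By Proposition~\ref{prop:K}, for $m\le k\le n$ and $y\ge0$,
\begin{equation}\label{eq:rough}
\mu_k((y,\infty))=\int_y^\infty r_{k/n}+O(\gl).
\end{equation}
Choose nearly optimal norming constants $\sqrt{t_k}$ in the definition of $d_k$. Evaluating at $y=1$ and comparing with \eqref{eq:rough} shows that $t_k=k/n+O(\gl)$. Hence, uniformly in $m\le k\le n$,
\begin{equation}\label{eq:fine}
\mu_k((y,\infty))=\alpha_k\int_y^\infty r_{t_k}+o(\gl)(1+y),\qquad\alpha_k=1+O(\gl).
\end{equation}

\subsection{Short upward jumps}
We show that $\zeta(\{0^+\})=0$. Fix $\delta\in(0,1/4)$. We use the time reversal identity
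\begin{equation}\label{eq:dual}
\int_0^\infty g_1(z)\,\bE_z(g_2(S_k);\tau>k)\,\dd z=\int_0^\infty g_2(y)\,\hat\bE_y(g_1(S_k);\tau>k)\,\dd y.
\end{equation}
The function $z\mapsto\bP_z(S_m\le\delta,\tau>m)$ is an average of indicators of intervals whose endpoints are at most $1+M_m$, and $\bE M_m\le C$. By the Markov property at time $m$, \eqref{eq:fine} and \eqref{eq:dual},
\[
\mu_n((0,\delta])=\alpha_m\int_0^\delta\hat\bE_y\big(r_{t_m}(S_m);\tau>m\big)\,\dd y+o(\gl).
\]
By Lemma~\ref{lem:smooth}, $\alpha_m$ times the integrand equals $r(y+\hat R_m(y))+O(\gl(y+\gl))$. Also $r'\ge c$ on $[0,1/2]$. On the other hand, \eqref{eq:fine} with $k=n$ gives $\mu_n((0,\delta])=\int_0^\delta r+O(\gl\delta^2)+o(\gl)$. Comparing the two,
\begin{equation}\label{eq:Rup}
\int_0^\delta\hat R_m(y)\,\dd y\le C\gl\delta^2+o(\gl).
\end{equation}

We now bound the left side from below. Decomposing according to the last step before the exit and using \eqref{eq:dual}, it equals
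\[
\int_0^\infty\bE(X-z)^+\sum_{0\le k<m}\bP_z(S_k\le\delta,\ \tau>k)\,\dd z.
\]
Fix a nonzero smooth odd function $g_0$ supported in $[-1,1]$, with $0\le g_0\le1$ on $[0,1]$, and apply Lemma~\ref{lem:smooth} to $g_0(\cdot/\delta)$. For $z\le\delta$ and $\delta^2\le k/n\le2\delta^2$ this gives, with a constant $C_\delta$ depending on $\delta$,
\[
\bP_z(S_k\le\delta,\tau>k)\ge(c/\delta-C_\delta\gl)\,V_k(z)\ge cz/(2\delta)
\]
once $\gl$ is small. Therefore the left side of \eqref{eq:Rup} is at least
\[
cn\delta\int_0^\delta z\,\bE(X-z)^+\,\dd z\ge\frac{cn\delta}6\,\bE(X^3;0<X\le\delta)=\frac{c\delta\gl}6\,\zeta_n((0,\delta]).
\]
In the limit $\zeta([0^+,\delta))\le C\delta$, and we let $\delta\to0$.

\subsection{An equation in the interior}
Let $g\in C_c^\infty(0,\infty)$ be orthogonal to $r$, $r''$ and $r^{(4)}$; constants may now depend on $g$. Put $\chi(t):=\int r_tg$. Then $\chi'(t)=\frac12\int r_tg''$ and $\chi(1)=\chi'(1)=\chi''(1)=0$. Fix a small $\delta>0$. For $1-\delta\le k/n\le1$, \eqref{eq:fine} gives
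\begin{align*}
\mu_k(g)&=\chi(k/n)+O(\gl\delta^2)+o(\gl),\\
\tfrac12\mu_k(g'')&=\chi'(k/n)+O(\gl\delta)+o(\gl).
\end{align*}
Since $g$ vanishes on $(-\infty,0]$, \eqref{eq:gen} gives
\[
n\big[\mu_{k+1}(g)-\mu_k(g)\big]=\tfrac12\mu_k(g'')+\gl\int\mu_k(K_zg)\,\zeta_n(\dd z).
\]
The functions $K_zg$ are bounded and have bounded variation, uniformly in $z$. So by \eqref{eq:rough} we may replace $\mu_k$ by $r_{k/n}$ in the last term, at a cost $O(\gl^2)$. The map $(t,z)\mapsto\int_0^\infty r_tK_zg$ extends continuously to $z=0^\pm$ and $z=\pm\infty$.

Sum over $(1-\delta)n\le k<n$ and divide by $n\gl$. The terms in $\chi$ cancel up to $O(1/(n\gl))=O(\gl)$. In the limit,
\[
\int_{1-\delta}^1\dd t\int\zeta(\dd z)\int_0^\infty r_t\,K_zg=O(\delta^2).
\]
Dividing by $\delta$ and letting $\delta\to0$, we obtain $\int gD=0$, where for $y>0$
\begin{gather*}
D(y):=\int D_z(y)\,\zeta(\dd z),\\
D_z(y):=\frac{r(y-z)\ind_{(y>z)}-r(y)+zr'(y)-\frac12\nu(z)r''(y)}{\kappa(z)}.
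\end{gather*}
Here $D_{0^\pm}=\mp r'''/6$ and $D_{\pm\infty}=\pm r'-r''/2$. The function $D$ is continuous and annihilates every $g$ as above, so it is a linear combination of $r$, $r''$ and $r^{(4)}$. That is, for an odd polynomial $Q$,
\begin{equation}\label{eq:DQ}
D(y)=Q(y)e^{-y^2/2}\qquad(y>0).
\end{equation}

\subsection{Conclusion}
For $y\ge4$ and every $z$ we have $D_z(y)\ge-Cy^4e^{-y^2/2}$. This is immediate for $|z|>1$. For $|z|\le1$ it follows from Taylor's formula and from $r'''<0$ on $[3,\infty)$. For $z$ in a compact subset of $(0,\infty)$, the quantity $D_z(y)e^{y^2/2}$ grows exponentially in $y$, uniformly in $z$. So \eqref{eq:DQ} forces $\zeta((0,\infty))=0$.

Thus $\zeta$ is carried by $[-\infty,0^-]\cup\{+\infty\}$, and the indicator in $D_z$ can be dropped. The resulting formula defines an entire function $D$, which is integrable on $\R$. By \eqref{eq:DQ} it is odd, so its cosine transform vanishes. Since $\int e^{i\xi y}r(y)\,\dd y=i\xi\sqrt{2\pi}\,e^{-\xi^2/2}$, this means that
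\[
\int\frac{\xi z-\sin\xi z}{\xi\,\kappa(z)}\,\zeta(\dd z)=0\qquad\text{for all }\xi>0.
\]
The integrand equals $\pm1$ at $\pm\infty$. On $(-\infty,0^-]$ it is strictly negative, and it tends boundedly to zero as $\xi\to0$. Letting $\xi\to0$ gives $\zeta(\{+\infty\})=\zeta(\{-\infty\})$. Taking $\xi=1$ then gives $\zeta((-\infty,0^-])=0$. Hence $\zeta$ is carried by $\{\pm\infty\}$, and Theorem~\ref{th:exact} is proved.\qed

\subsection{Proof of Corollary~\ref{cor:iff}}
We return to the original units and allow constants to depend on the law and on $h$. By Theorem~\ref{th:cases}, $e_n(h)=O(\gl_n)$, and every window of length $h$ has conditional probability $O(1/a_n)$. Evaluating at $y=a$ shows that a nearly optimal $a$ in $e_n(h)$ satisfies $a\ge ca_n$. Summing over consecutive windows then gives $d_n\le C(e_n(h)+1/a_n)$.

Since $a_n\ge a_1\sqrt n$, Theorem~\ref{th:exact} shows that for $0<\delta\le1$ each of the bounds $e_n(h)=O(n^{-\delta/2})$ and $d_n=O(n^{-\delta/2})$ is equivalent to $\gl_n=O(n^{-\delta/2})$.

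If the last bound holds, then by \eqref{eq:aK} the sequence $a_n^2/n=\bE\min(X^2,a_n|X|)$ is bounded along powers of two, so the variance is finite. Each of the two moment conditions also implies finite variance. In that case $a_n\sim\sigma\sqrt n$, and $\gl_n$ is of the exact order of
\[
n^{-1/2}\,\bE\min(|X|^3,n|X|).
\]
The expectation is bounded if and only if $\bE|X|^3<\infty$. For $\delta<1$ it is $O(n^{(1-\delta)/2})$ if and only if $\bP(|X|>r)=O(r^{-2-\delta})$.\qed

\appendix

\section{The remainder in the classical theorems}

We prove Theorem~\ref{th:cases} by the usual Fourier argument. We use the original units, and constants may depend on the law. Let $f$ be the characteristic function of $X$, and put
\[
\Delta_n(T):=\int_{|\xi|\le Ta_n}\big|f(\xi/a_n)^n-e^{-\xi^2/2}\big|\,\dd\xi.
\]
By \eqref{eq:gen} and \eqref{eq:basic}, $|f(\xi/a_n)-e^{-\xi^2/2n}|\le C(|\xi|+\xi^4)\gl_n/n$. In the domain of attraction of the normal law, $1-|f(t)|\sim\frac12t^2\bE(X^2;|X|\le1/|t|)$ as $t\to0$ \cite[\S2.6]{IL}. So Potter's bounds \cite[Th.~1.5.6]{BGT} give $|f(\xi/a_n)|^{n-1}\le Ce^{-c|\xi|}$ for $|\xi|\le t_0a_n$, with some $t_0>0$. Hence $\Delta_n(t_0)=O(\gl_n)$. If $|f|\le q<1$ on $[t_0,T]$, then
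\[
\Delta_n(T)\le C\gl_n+2Ta_nq^n.
\]

In the lattice case, inversion with $T=\pi/\hbar$ gives $\gep_n(\hbar)=O(\gl_n)$, in the sense of Section~\ref{sec:second}. If $S_k$ has a bounded density, then $|f|^{2k}$ is integrable and $\sup_{|t|\ge t_0}|f(t)|<1$. So $\Delta_n(\infty)=O(\gl_n)$, and $\sup_h\gep_n(h)=O(\gl_n)$.

In general, the indicator of an interval has a continuous majorant and minorant within $2\pi/T$ of it in $L^1$, whose Fourier transforms are supported in $[-T,T]$ \cite{Vaa}. This gives
\[
\gep_n(h)\le C\Big(1+\frac1{hT}\Big)\Delta_n(T)+\frac C{hT}.
\]
For a nonlattice law, large fixed $T$ gives $\gep_n(h)\to0$, hence $\bar\gep_n(h)\to0$. Under Cram\'er's condition, $T=n$ gives $\gep_n(h)=O(\gl_n)$.

To pass from $\gep_n$ to $\bar\gep_n$, note that for $k\le n$
\[
k\gl_k\le(k/n)^2(a_n/a_k)^3\,n\gl_n\le Cn\gl_n,
\]
because $a_n$ is regularly varying of index $1/2$. This proves part (3). Part (1) follows from Section~\ref{sec:second} with $J=\{y\}$ and $h=\hbar$. Part (2) follows from \eqref{eq:main} by letting $h\to0$, using Lebesgue's differentiation theorem and the monotonicity of $\hat w_n$.\qed

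\section{Proof of Theorem~\ref{th:var}}

We may assume that $L_n$ is small. Put $Y:=X/(\sigma\sqrt n)$. Then $1-L_n\le n\bE\nu(Y)\le1$, and $\nu(tz)\ge t\nu(z)$ for $t\ge1$. Therefore
\[
1-L_n\le\frac{a_n}{\sigma\sqrt n}\le1,\qquad\gl_n\le8n\bE\kappa(Y)\le8L_n.
\]
As $L_k$ is nonincreasing, the same holds at all later times. By \eqref{eq:tail}, $V_{2k}-V_k\le C\gl_{2k}V_{2k}$ for $k\ge n$. Also
\[
\sum_{j\ge0}\gl_{2^jn}\le8n\,\bE\sum_{j\ge0}\min\big(2^{-j/2}|Y|^3,\,2^{j/2}|Y|\big)\le CL_n.
\]
Hence $V_n\le V_\infty\le(1+CL_n)V_n$, and similarly for $\hat V_n$.

The replacements in the theorem therefore multiply the factor $1-e^{-2v\hat v}$ by $1+O(L_n)$. In units where $a_n=1$, they change $\gp_1(y-x)$ by $O(L_ne^{-(y-x)^2/4})$. By \eqref{eq:bridge}, $p_n$ changes by $O(L_nw\hat w_n(y))$. The terms $\gp^+$ and $H$ change by $O(L_n)$; for $H$ we use that the $t$-derivative of $\int_y^\infty\psi_t(u,z)\,\dd z$ is $O(u\wedge1)$. This proves the first assertion.

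For \eqref{eq:bessel}, we may assume that $\Lambda:=\beta/\sqrt n$ is small and that $a_n=1$. Then $\gl\le8\Lambda$ and $\sigma^2n=1+O(\Lambda)$. Lemma~\ref{lem:over}, applied at times tending to infinity, gives $0\le V_\infty(z)-z\le C\Lambda$ for all $z\ge0$. So, up to $O(\Lambda w)$, the numerator in \eqref{eq:bessel} equals $\bE_x(g(S_n);\tau>n)$, where $g(z):=z\ind_{(|z|\le y)}$. We repeat the proof of Proposition~\ref{prop:K} for this odd function, with $k=n$ and $G_s:=g*\gp_s$.

The derivative of $g$ is Lebesgue measure on $[-y,y]$ minus masses $y$ at $\pm y$, and $y\le|z|+|z\mp y|$ for every $z$. It follows that
\[
|G_s(z)|\le C|z|/\sqrt s\quad(s\le1),\qquad|G_s^{(j)}(z)|\le C(1+|z|)\quad(\tfrac13\le s\le1,\ j\le4).
\]
The nonuniform Berry--Esseen inequality \cite[Ch.~V]{Pet} states that
\[
\big|\bP(S_j\le\sigma\sqrt j\,u)-\Phi(u)\big|\le C\beta j^{-1/2}(1+|u|)^{-3}.
\]
Integrating by parts, it gives $|\bE g(z+S_j)-G_s(z)|\le C\Lambda(1+|z|)/\sqrt s$ for $s=j/n\le1$. We also have the trivial bound $|\bE g(z+S_j)|\le|z|+C$. Together these give
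\[
|\bE g(z+S_j)|\le C(\Lambda+|z|)/\sqrt{j/n+\gl^2}.
\]
By \eqref{eq:late2}, the second term in \eqref{eq:refl} is $O(\Lambda w)$. The first term is $\bE_x(G_{(n-l)/n}(S_l);\tau>l)+O(\Lambda v)$.

We apply the proof of Lemma~\ref{lem:smooth} to $G_{(n-l)/n}$. The one-step error at $z$ is now $C\gl(1+|z|)/n$, and $\sum_{j<l}\bE_x(1+S_j;\tau>j)\le Cnv$. The expansion at the exit point is unchanged, and $|u_t'(z)-u_t'(0)|\le C|z|$. So the lemma holds for this function with error $O(\gl v)$, and the numerator in \eqref{eq:bessel} is $G_1(V_l(x))+O(\Lambda v)$.

Finally, $G_1(u)/u=\bP(\varrho^u_1\le y)$, and both $V_l(x)$ and $V_\infty(x)$ equal $v(1+O(\Lambda))$. The variable $\varrho^u_t$ is the norm of a Gaussian vector in $\R^3$ with mean $(u,0,0)$ and covariance $t$ times the identity. So changing $(u,t)$ from $(V_l(x),1)$ to $(x,\sigma^2n)$ changes its law by $O(\Lambda)$ in total variation. This proves \eqref{eq:bessel}.\qed

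\end{document}
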